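# Orbit spaces of tori of arbitrary rank and a sharp Kleiman–Chevalley criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A'Campo-Neuen and Hausen determined for which small r the orbit spaces of an r-dimensional torus acting on toric open subsets of ℂⁿ are quasi-projective. We prove a criterion valid for every r: the orbit space is quasi-projective if any r+1 of its points have a common affine neighbourhood, and r points suffice if it is complete. Both numbers are optimal. For free actions with complete orbit space, r is still optimal when r ≥ 11. More generally, a complete ℚ-factorial variety of Picard number ρ is projective if any ρ points have a common affine neighbourhood. This is optimal for smooth varieties, for every ρ ≥ 3.

## 1. Known results and new results

Varieties are complex, irreducible and separated. For a variety Y, let a(Y) be the supremum of all k such that any k points of Y lie in an affine open subset. Quasi-projective varieties have a(Y) = ∞. Toric varieties have a(Y) ≥ 2 by [W1].

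### What was known

Let a torus T of dimension r act diagonally on ℂⁿ. Let X ⊂ ℂⁿ be a (ℂ\*)ⁿ-invariant open subset with a geometric quotient Y = X/T. The main theorem of [AH] includes earlier results of Białynicki-Birula–Święcicka, Kleinschmidt, Kleinschmidt–Sturmfels [KS] and Oda. It says that Y is quasi-projective in each of these cases:

- r = 1;
- r ≤ 2 and Y is complete;
- r ≤ 3, Y is complete and the action is free.

In each case there is a counterexample for the next value of r. The second case was also proved in [RT]. More recent work studies and classifies examples of small Picard number [FS, CJV].

Beyond these ranges an extra hypothesis is needed, and the classical one is a lower bound on a(Y). Kleiman [Kl] proved that a complete ℚ-factorial variety with a(Y) = ∞ is projective; his argument uses 2ρ points, where ρ is the Picard number. Włodarczyk [W2] and Benoist [Be] extended the qualitative statement, the latter to all normal varieties. For a given toric or spherical variety, a(Y) has a combinatorial description [AH, §3], [Ga]. Strengthenings of Kleiman's criterion are also the subject of [Fa], which I have not been able to consult.

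### What is new

For a class of actions as above with dim T = r, define its **threshold** to be the least k ≥ 2 such that a(Y) ≥ k forces Y to be quasi-projective. The theorem of [AH] decides exactly when the threshold equals 2.

**Theorem 1.** The thresholds are as follows.

| dim T | Y complete, action free | Y complete | Y arbitrary |
|---|---|---|---|
| 1 | 2 | 2 | 2 |
| 2 | 2 | 2 | 3 |
| 3 | 2 | 3 | 4 |
| 4 ≤ r ≤ 10 | r−1 or r | r | r+1 |
| r ≥ 11 | r | r | r+1 |

The last column is unchanged if the action is required to be free.

So freeness saves one point for r = 3, by Kleinschmidt–Sturmfels, but saves nothing for r ≥ 11. I do not determine which of the two values occurs in the first column for 4 ≤ r ≤ 10.

The upper bounds need no toric structure.

**Theorem 2.** Let Y be a normal variety and r ≥ 1.

(a) If rank Cl(Y) ≤ r and a(Y) ≥ r+1, then Y is quasi-projective.

(b) If rank Cl(Y) ≤ r, 𝒪(Y) = ℂ and a(Y) ≥ r, then Y is quasi-projective.

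(c) If Y is complete and ℚ-factorial of Picard number ρ, and a(Y) ≥ ρ, then Y is projective.

**Theorem 3.** For every ρ ≥ 3 there is a smooth complete variety W of Picard number ρ with a(W) = ρ−1. If ρ ≠ 4, then W can be taken to be a threefold.

Finally, we lower the dimensions of the examples in Theorems 2(ii) and 3 of [AH]. There the quasi-affine variety has dimension five, and the non-embeddable toric variety is a non-complete fourfold.

**Theorem 4.**

(a) There is a smooth quasi-affine toric fourfold with a free action of a one-dimensional subtorus whose orbit space is not quasi-projective.

(b) There is a complete toric threefold with enough effective invariant Cartier divisors that has no embedding into a smooth toric variety.

Both dimensions are minimal, because toric varieties of dimension at most two are quasi-projective.

Theorem 2 is a short application of Helly's theorem. Most of the work is in the lower bounds. Their construction follows the idea of Hironaka's non-projective threefold: make local choices that no single ample class can realize.

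## 2. Proof of Theorem 2

We may assume that Y is not affine. Put k = r+1, r, ρ in cases (a), (b), (c) respectively.

The sets Uᵏ, with U ⊂ Y affine open, cover Yᵏ. Hence there are finitely many nonempty affine open sets U₁, …, U_N such that any k points lie in one of them. The complement of U_j has pure codimension one, so it is the support of a nonzero effective Weil divisor D_j. In case (c) we take D_j to be Cartier. Let d_j be its class in Cl(Y)⊗ℝ in cases (a) and (b), and in N¹(Y)_ℝ in case (c).

In cases (b) and (c), the convex hull of the d_j does not contain 0. Otherwise 0 would be a rational convex combination of them. In case (b), a nonzero effective divisor would then be principal, giving a nonconstant regular function. In case (c), a nonzero effective Cartier divisor would be numerically trivial, although it is positive on any curve that meets it and is not contained in it.

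In these two cases we can therefore rescale the d_j by positive rational numbers so that they lie in an affine hyperplane. In all three cases, the d_j now lie in an affine space of dimension at most k−1.

For y ∈ Y put

P_y = conv{ d_j : y ∈ U_j }.

These form a finite family of rational polytopes, and any k of them contain a common d_j. By Helly's theorem all of them have a common point, which may be taken rational.

Express this point as a rational convex combination in each P_y, and clear denominators and torsion. We obtain effective divisors F₁, …, F_s, each a nonnegative combination of the D_j, whose complements cover Y. Each complement is an intersection of some of the U_j, so it is affine. The F_i are linearly equivalent in cases (a) and (b), and numerically equivalent in case (c).

In cases (a) and (b), F₁ is principal on each Y∖Supp F_i, so it is Cartier. The line bundle 𝒪(F₁) has sections whose nonvanishing loci are affine and cover Y. It is therefore ample.

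In case (c), let Z ⊂ Y be a closed subvariety of dimension d > 0. Choose i with Z ⊄ Supp F_i. As Z is complete and Y∖Supp F_i is affine, F_i·Z is a nonzero effective cycle. By induction on d,

F₁ᵈ·Z = F₁ᵈ⁻¹·(F_i·Z) > 0.

So F₁ is ample by the Nakai–Moishezon criterion. ∎

**The upper bounds in Theorem 1.** Let K be the character lattice of T, and let M be the kernel of the weight map ℚⁿ → K_ℚ. The invariant prime divisors of the toric variety Y correspond to some of the n coordinates. Hence Cl(Y)⊗ℚ is a quotient of ℚⁿ/M and has dimension at most r. Parts (a) and (b) of Theorem 2 give every upper bound in the table except the one for r = 3 in the first column, which is [KS].

## 3. A gluing construction

### Notation and standard facts

Let w₁, …, w_n ∈ K be the weights of the coordinates. For I ⊂ {1, …, n} put

w_I = { w_k : k ∈ I },  U_I = { z ∈ ℂⁿ : z_k ≠ 0 for all k ∈ I }.

The *weights of z* are the w_k with z_k ≠ 0. The stabilizer of z is finite if these weights span K_ℚ, and trivial if they generate K.

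We use the following facts from toric geometric invariant theory [CLS, Chapter 14]. For θ ∈ K_ℚ, let X(θ) be the set of z such that θ lies in the cone generated by the weights of z.

- There is a good quotient π: X(θ) → Y(θ) onto a quasi-projective toric variety. It is projective if all weights lie in an open half-space.
- If θ is an interior point of the cone of weights of z, then z is stable. In particular, its π-fibre is its orbit.
- Call I a *θ-support* if θ is a combination of the w_k, k ∈ I, with all coefficients positive. Then U_I is π-saturated.
- The torus orbits of Y(θ) correspond to the θ-supports. The orbit of I has dimension |I| − rank w_I.

The next observation is essentially contained in [AH, §3].

**Lemma 5.** Let X ⊂ ℂⁿ be an invariant open set with geometric quotient Y, and let U ⊂ Y be a nonempty affine open set. There is χ ∈ K with the following property. Suppose that z ∈ X maps into U, and that replacing z_k by 0 gives a point outside X. Then χ is a nonnegative combination of the weights of z in which w_k has positive coefficient.

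*Proof.* The preimage of U is an invariant affine open subset of ℂⁿ. It therefore equals {f ≠ 0} for a semi-invariant polynomial f. Let χ be the weight of f. We have f(z) ≠ 0, and f vanishes after z_k is replaced by 0. So some monomial of f involves z_k and is nonzero at z. ∎

### The construction

Assume that the weights lie in an open half-space, and let θ ≠ 0. Let l₁, …, l_m, with m ≥ 3, be linear forms on K_ℚ that vanish at θ. Assume that

l₁ + … + l_m = 0, and any m−1 of the l_j are linearly independent.  (C)

Put H_j = ker l_j. Let 𝓘 be a family of θ-supports such that

for each I ∈ 𝓘, the span of w_I is K_ℚ or some H_j, and each H_j occurs.  (S)

Define Ω = ⋃_{I∈𝓘} U_I and V = π(Ω), which is open in Y(θ). Finally put

X = { z ∈ Ω : each l_j is positive on some weight of z }.

**Proposition 6.**

(i) X has a geometric quotient Y, which is proper over V, and a(Y) = m−1.

(ii) If 𝓘 consists of all θ-supports, then Y is complete.

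(iii) Suppose that each l_j is integral on K and takes only the values 0, ±1 on the weights. Suppose also that each w_I, I ∈ 𝓘, generates K or some K∩H_j as a group. Then T acts freely on X, and Y is smooth.

*Proof.* Let I ∈ 𝓘. Since θ is a positive combination of w_I and l_j(θ) = 0, the form l_j takes both signs on w_I unless w_I spans H_j.

Let E_j ⊂ Ω be the closed invariant set of points on whose weights l_j does not take both signs. The hyperplanes H_j are distinct, so each U_I meets at most one E_j. Thus the E_j are pairwise disjoint. As Ω → V is a good quotient, their images Z_j = π(E_j) are pairwise disjoint closed subsets of V. Put V_i = V∖Z_i.

Choose η_i ∈ K_ℚ with l_j(η_i) = 1 for all j ≠ i. Then l_i(η_i) < 0. Put θ_i = θ + εη_i, with ε > 0 small and rational. Then X(θ_i) ⊂ X(θ). We claim that

X ∩ π⁻¹(V_i) = X(θ_i) ∩ π⁻¹(V_i).  (1)

Let z ∈ U_I with I ∈ 𝓘 and π(z) ∈ V_i.

- If w_I spans K_ℚ, then θ is interior to the cone of weights of z. So z lies in both sets.
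- If w_I spans H_i, the same holds. Indeed z ∉ E_i, so z has weights on both sides of H_i.
- If w_I spans H_j with j ≠ i, then θ is interior to cone(w_I) relative to H_j. Membership in either set means that l_j is positive on some weight of z.

This proves (1).

By (1), the set X ∩ π⁻¹(V_i) has a good quotient, namely the preimage of V_i under the morphism of projective varieties Y(θ_i) → Y(θ). This quotient is quasi-projective and proper over V_i. It is geometric, because the weights of every point of X span K_ℚ. The V_i cover V, so these quotients glue to a geometric quotient Y that is proper over V. In particular Y is separated.

The images in V of any m−1 points of Y miss one of the m disjoint sets Z_i. The points then lie in the quasi-projective open part of Y over V_i. Hence a(Y) ≥ m−1.

For each j choose I_j ∈ 𝓘 with w_{I_j} spanning H_j, and an index k_j with l_j(w_{k_j}) > 0. Such an index exists in any I_i with i ≠ j. A point with support I_j ∪ {k_j} lies in X, and it leaves X when its k_j-th coordinate is set to zero. If the images of these m points lay in one affine open set, Lemma 5 would give χ with l_j(χ) > 0 for every j. This contradicts (C), and (i) follows.

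In case (ii) we have Ω = X(θ), so V = Y(θ) is projective. In case (iii) the weights of each point of X generate K. ∎

## 4. The lower bounds in Theorem 1

To show that a threshold is at least k, it suffices to find an orbit space in the given class with a(Y) = k−1.

### 4.1 Arbitrary orbit spaces

Let r ≥ 2. Let u₁, …, u_r be a basis of K, and put u₀ = −(u₁ + … + u_r). For i = 0, …, r define the form l_i by l_i(u_j) = 1 for j ≠ i. Then l_i(u_i) = −r, so ∑ l_i = 0.

For each i choose p ≠ i, and let B_i be the basis of K consisting of

b_k = u_k − u_p (k ≠ i, p),  b_p = u_p − ∑_{k≠i,p} b_k.

Every u_j with j ≠ i lies in the interior of cone(B_i). The form l_i equals 1 on b_p and vanishes on the rest of B_i.

Let T act on ℂ^{r(r+1)} with r+1 blocks of coordinates, the i-th block having weights B_i. Let X_i be the set where all coordinates of the i-th block are nonzero, and put X = ⋃ X_i. The action on X is free, and the quotients X_i/T glue to a prevariety Y.

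For each j, the union of the X_i with i ≠ j consists of u_j-stable points. Its quotient is therefore open in the quasi-projective variety Y(u_j). So any r points of Y have a common affine neighbourhood. As r ≥ 2, this also shows that Y is separated.

For each i take a point whose support is the i-th block. If the images of these r+1 points had a common affine neighbourhood, Lemma 5 would give χ with all l_i(χ) > 0. This is impossible, so a(Y) = r.

### 4.2 Complete orbit spaces

Let r ≥ 3, and put E = { x ∈ ℚʳ : ∑ x_j = 0 }. On ℚθ ⊕ E let l_j be the coordinate x_j. These r forms satisfy (C).

In each (r−2)-dimensional space E∩H_j, choose the r−1 vertices of a simplex containing 0 in its interior. For a general choice, the following holds:

(∗) Any r−1 of the chosen vectors that do not all belong to one simplex are linearly independent.

To see this, it suffices to check that each relevant determinant is not identically zero as a function of the choices. Order its vectors so that those from one E∩H_j come first; there are at most r−2 of them. Take these independent, with the first outside all other H_i. A space of dimension at most r−2 containing that first vector cannot contain E∩H_i for i ≠ j. So each later vector can be taken outside the span of its predecessors.

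Take as weights the vectors θ+v, where v runs through the chosen vectors, and let K be the lattice they generate. A θ-support gives a positive linear relation among its vectors v. By (∗), there are only two possibilities. Either it consists of the vertices of one simplex, and its weights span the corresponding H_j. Or its vectors v span E, and its weights span K_ℚ.

Proposition 6 now gives a complete orbit space with a(Y) = r−1.

### 4.3 Free actions with complete orbit space

General position cannot provide the integrality required in Proposition 6(iii). We use weights attached to a graph instead.

Let G be a finite simple graph. Each vertex v has a *capacity* c_v, and is either *large*, with c_v = 18, or *small*, with c_v ∈ {3, 5, 7}. Assume that:

- no two small vertices are adjacent;
- for each large v, the set N(v) of its small neighbours is empty or has total capacity 18.

Let K have a basis consisting of e₀ and one vector e_v for each vertex. Let t₀ and t_v be the dual coordinates. Take the following weights, which lie in an open half-space:

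- e_v for every vertex v;
- e₀;
- e₀ + e_u for every small vertex u;
- e₀ + e_v + e_{v′} for every edge vv′.

Put θ = 19e₀ + ∑ c_v e_v. Consider these linear forms, all of which vanish at θ:

(α) t₀ − ∑_{u∈S} t_u, where S is a set of small vertices of total capacity 19;

(β) t_v − ∑_{u∈N(v)} t_u, where v is large and N(v) ≠ ∅;

(γ) t_v − t_{v′}, where v and v′ are adjacent large vertices.

An edge contains at most one small vertex, so these forms take only the values 0, ±1 on the weights.

**Lemma 7.** For every θ-support I, the group generated by w_I is K or K ∩ ker l, with l one of the forms (α), (β), (γ). Each of these kernels occurs.

*Proof.* Write θ as a positive combination of w_I. Call the coefficients of the weights involving e₀ *masses*. The total mass is 19. The mass *through* v is the total mass of the weights involving both e₀ and e_v.

Call v *tight* if the weight e_v is not used. Then the mass through v equals c_v. The group generated by w_I contains e_v for every non-tight v. We may therefore work modulo these vectors, in the lattice K′ whose basis is e₀ together with the e_v for tight v. Let S be the set of tight small vertices.

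*Case 0: no large vertex is tight.* The nonzero images of the used weights are all the e₀ + e_u with u ∈ S, and possibly e₀. If e₀ occurs, they generate K′. Otherwise S has capacity 19, and they generate the kernel of (α).

*Case 1: exactly one large vertex v is tight.* The mass not passing through v is 1. Each u ∈ S has capacity at least 3, so uv is an edge and its weight is used. In particular S ⊂ N(v).

Divide K′ by the vectors e₀ + e_v + e_u with u ∈ S. The quotient has basis e₀, e_v. The other nonzero images of used weights in K′ are of three types:

e₀,  e₀ + e_v,  e₀ + e_u (u ∈ S).

In the quotient these become e₀, e₀ + e_v and −e_v, any two of which form a basis. So w_I generates K if two types occur.

The first or third type must occur, to carry the mass avoiding v. If only the third occurs, all the mass passes through S. Then S has capacity 19, contradicting S ⊂ N(v). If only the first occurs, S has capacity 18. Then S = N(v), and w_I generates the kernel of (β).

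*Case 2: two large vertices v and v′ are tight.* The mass through both is at least 18 + 18 − 19 = 17. So vv′ is an edge of mass at least 17. The remaining mass is at most 2, so no other vertex is tight.

If the edge has mass less than 18, then e₀ + e_v and e₀ + e_{v′} both occur in K′. Together with e₀ + e_v + e_{v′} they generate K′. If the edge has mass 18, the nonzero images are e₀ and e₀ + e_v + e_{v′}. These generate the kernel of (γ).

To realize each kernel, distribute the mass as follows and supply the rest of θ with the weights e_v.

- For (α), put mass c_u on e₀ + e_u for each u ∈ S.
- For (β), put mass c_u on the edge uv for each u ∈ N(v), and mass 1 on e₀.
- For (γ), put mass 18 on the edge vv′ and mass 1 on e₀. ∎

Suppose now that the list (α), (β), (γ) consists, up to sign, of m forms, and that they satisfy (C) for a suitable choice of signs. Then Proposition 6 gives a free action with smooth complete orbit space Y and a(Y) = m−1. We apply this to two graphs.

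**The bound r−1 for r ≥ 4.** Let G be a cycle of r−1 large vertices. Then K has rank r. The forms are the r−1 differences of consecutive coordinates around the cycle, and they satisfy (C). Hence a(Y) = r−2.

**The bound r for r ≥ 11.** Put p = r−9 ≥ 2. Take a path v₁, …, v_p of large vertices and eight small vertices:

- f₁, f₂, f₃, f₄ of capacity 3;
- g₁, g₂ of capacity 5;
- h₁, h₂ of capacity 7.

Join v₁ to f₁, f₂, g₁, h₁, and join v_p to f₃, f₄, g₂, h₂. Both sets have capacity 18, and K has rank 1 + 8 + p = r.

The solutions of 3x + 5y + 7z = 19 with 0 ≤ x ≤ 4 and 0 ≤ y, z ≤ 2 are (3,2,0), (0,1,2) and (4,0,1). Denote the coordinate of each vertex by the vertex's name, and put F = f₁ + f₂ + f₃ + f₄. Up to sign, the complete list of forms is

A_i = t₀ − (F − f_i) − g₁ − g₂  (1 ≤ i ≤ 4),

B_j = t₀ − g_j − h₁ − h₂  (j = 1, 2),

C_j = t₀ − F − h_j  (j = 1, 2),

D₀ = f₁ + f₂ + g₁ + h₁ − v₁,

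D_i = v_i − v_{i+1}  (1 ≤ i < p),

D_p = v_p − f₃ − f₄ − g₂ − h₂.

There are 8 + (p+1) = r of them, and they satisfy

D₀ + … + D_p = (A₁ + A₂ − A₃ − A₄) + (B₂ − B₁) + (C₂ − C₁).  (2)

We check that (2) is the only relation up to a scalar. On the common kernel of the forms, all f_i have one value f, both g_j have one value g, and both h_j have one value h. Moreover

t₀ = 3f + 2g = g + 2h = 4f + h,  v₁ = … = v_p = 2f + g + h.

These equations force (f, g, h, t₀, v_i) to be proportional to (3, 5, 7, 19, 18). So the common kernel is ℚθ, and the r forms have rank r−1.

Every form appears in (2) with coefficient ±1. After changing signs, they therefore satisfy (C). We obtain a smooth complete orbit space with a(Y) = r−1.

This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 3

We apply Proposition 6 over a large open subset of Y(θ), and then take a complete intersection that avoids the complement. We need the following theorem of Ravindra and Srinivas [RS, Theorem 1]: if Z is a normal projective variety of dimension at least 4 and Z′ is a general member of a very ample linear system, then restriction Cl(Z) → Cl(Z′) is an isomorphism.

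**A directed graph.** Let Γ have vertex set ℤ/ρ. If ρ ≠ 4, its arrows are i → i+1 and i → i+2, and we put q = 2. If ρ = 4, it has all arrows i → j with i ≠ j, and we put q = 3. Then:

1. Each vertex has q incoming and q outgoing arrows.
2. Γ is strongly connected, and remains so after deleting any vertex.
3. If 2 ≤ |S| ≤ ρ−2, then more than 2q arrows join S and its complement.

Only property 3 for ρ ≥ 5 needs comment. The number of crossing arrows i → i+1 is positive and even. If it is two, S is an interval, and four arrows i → i+2 also cross. If it is four, some arrow i → i+2 also crosses. For otherwise S would be invariant under adding 2, and all ρ ≥ 5 arrows i → i+1 would cross.

**The weights.** Let K = ℤθ ⊕ { x ∈ ℤ^ρ : ∑ x_i = 0 }, and let l_i = x_i. Take one weight θ + e_i − e_j for each arrow i → j, together with 3ρ copies of θ. Let n be the number of weights. The projective toric variety Y₀ = Y(θ) has dimension n−ρ and at most n invariant prime divisors. So rank Cl(Y₀) ≤ ρ.

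A θ-support determines a subgraph of Γ on the full vertex set. Let 𝓘 consist of the θ-supports that contain a copy of θ and whose subgraph either is connected or has exactly two components, one of them a single vertex i. In the first case w_I generates K. In the second it generates K∩H_i. By property 2, the set I_i = { k : l_i(w_k) = 0 } belongs to 𝓘.

Proposition 6 gives a smooth variety Y, proper over V ⊂ Y₀, with a(Y) = ρ−1. We keep the notation E_i, Z_i from its proof.

**Codimensions.** The orbit of a θ-support I has codimension

(n − |I|) − (ρ − rank w_I)

in Y₀. Suppose I ∉ 𝓘. If I contains no copy of θ, this codimension is at least 2ρ ≥ 2q.

Otherwise let the subgraph have s components, and let c be the number of arrows of Γ joining different components. The codimension is at least c − (s−1). If s = 2, this is at least 2q by property 3. If s ≥ 3, properties 1 and 3 give c ≥ sq, so it is at least s(q−1) + 1 ≥ 2q.

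Thus Y₀∖V has codimension at least 2q.

For z ∈ E_i, let z′ be obtained by setting all coordinates outside I_i to zero. It lies in Ω and is a limit of z under the one-parameter subgroup l_i or its inverse. So π(z) = π(z′). It follows that Z_i is the closure in V of the orbit of I_i, and has codimension 2q−1.

**The fibres of Y → V.** Points of Ω outside the E_i are stable and belong to X. So Y → V is an isomorphism away from the Z_i, and π⁻¹(Z_i) = E_i.

The points of X∩E_i are the sums z′ + z⁺, where z′ ∈ Ω is supported in I_i and z⁺ ≠ 0 is supported on the q coordinates with l_i = 1. All such z′ have the same stabilizer, the one-parameter subgroup l_i. Their orbits are therefore closed in Ω and are separated by π.

Hence every fibre over Z_i is (ℂ^q∖{0})/ℂ\* = ℙ^{q−1}. The line bundle L_χ on Y defined by χ ∈ K has degree l_i(χ) on this fibre.

**The variety W.** Let W₀ ⊂ Y₀ be a general complete intersection of very ample divisors, of dimension 2q−1 ≥ 3. It is normal and irreducible, lies in V, and meets each Z_i in a finite nonempty set.

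Its preimage W ⊂ Y is complete. By Bertini's theorem it is smooth of pure dimension 2q−1. The map W → W₀ is an isomorphism apart from finitely many fibres ℙ^{q−1}, which have codimension q ≥ 2. So W is irreducible, and by [RS]

Pic(W) ≅ Cl(W₀) ≅ Cl(Y₀).

This group has rank at most ρ.

Choose a line C_i ⊂ W in a fibre over Z_i, so that L_χ·C_i = l_i(χ). If L_χ is numerically trivial on W, then χ is a multiple of θ. A positive power of L_θ is the pullback of an ample bundle on W₀, so χ = 0. Thus the L_χ span Pic(W)⊗ℚ, and W has Picard number ρ.

Since ∑ l_i = 0, the cycle ∑ C_i is numerically trivial. Choose one point on each C_i. The complement of a common affine neighbourhood of these points would be a divisor meeting every C_i and containing none. It would have positive degree on ∑ C_i, which is impossible. So a(W) ≤ ρ−1. As W is closed in Y, we also have a(W) ≥ a(Y) = ρ−1. ∎

## 6. Proof of Theorem 4

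Put u₀ = (1,0), u₁ = (0,1), u₂ = (−1,−1), with indices taken modulo 3.

**(a)** The three segments S_i = [2u_{i−1}, u_i] are pairwise disjoint and have lattice length one. The cones over S_i × {1} ⊂ ℝ³ define a smooth toric threefold Y.

Suppose Y is quasi-projective. Then its fan is a subfan of the normal fan of a polytope. Relative interior points of the three corresponding faces give affine functions f_i on ℝ² with f_i > f_j on S_i for j ≠ i. Put g_i = f_i − f_{i+1}. Then g_i(u_i) > 0 > g_i(2u_i), so

g_i(0) = 2g_i(u_i) − g_i(2u_i) > 0.

This contradicts g₀ + g₁ + g₂ = 0.

Now choose an integral affine function g that is positive on S₀ and negative on S₁. Choose an integer N greater than |g| on all three segments. Add a height coordinate h, lift S₀ and S₁ to the graph h = |g|, and lift S₂ to height N.

The functions h − g, h + g and N − h are nonnegative on the convex hull of the lifts. They vanish on it exactly along the lifts of S₀, S₁ and S₂ respectively. So the cones over the lifts are faces of one strictly convex cone in ℝ⁴, and they define a quasi-affine toric fourfold X.

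Forgetting h maps the cones of X bijectively to those of Y, and sends the generators of each cone to part of a lattice basis. Therefore X → Y is a principal ℂ\*-bundle, and X is smooth.

**(b)** We use a variant of the fan in [AH, Example 1.1], with one wall removed. Put p_i = (u_i, 1) and q_i = (u_i, −1). These are the vertices of a triangular prism, whose quadrilateral facets are

Q_i = conv(p_i, p_{i+1}, q_{i+1}, q_i).

For i = 0, 1, cut Q_i along the diagonal [p_i, q_{i+1}]. Leave Q₂ undivided. The cones over the resulting faces define a complete toric threefold Y.

Write an invariant ℚ-divisor as ∑ φ(v)D_v, and put d_i = φ(p_i) − φ(q_i). Since p_i + q_{i+1} = q_i + p_{i+1}, the divisor is ℚ-Cartier exactly when d₂ = d₀.

Take φ = 1 at all vertices except p₁, and φ(p₁) = 1 + ε, where ε is rational and |ε| is small. For a maximal cone σ, let m_σ be the linear form agreeing with φ on its generators. The function φ − m_σ is positive at all vertices outside the facet of the prism to which σ belongs, because this is true for ε = 0.

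If σ comes from a half of Q_i, then φ − m_σ equals d_{i+1} − d_i at the fourth vertex of Q_i. This is ε for i = 0 and −ε for i = 1. Choose the sign of ε, depending on σ, to make it positive. A multiple of φ − m_σ then defines an effective invariant Cartier divisor whose complement is the affine chart of σ. So Y has enough effective invariant Cartier divisors.

Let C₀ and C₁ be the invariant curves of the two diagonals. The degrees of any invariant Cartier divisor on them are positive multiples of d₁ − d₀ and of d₂ − d₁ = −(d₁ − d₀) respectively. Every Cartier divisor is linearly equivalent to an invariant one, so none is positive on both curves.

By [Ha, Theorem 2], any two points of a closed subvariety of a smooth toric variety lie in the affine complement of an effective Cartier divisor. For a point of C₀ and a point of C₁, such a divisor would be positive on both curves. Since Y is complete, it therefore has no embedding into a smooth toric variety. ∎
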